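\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lista}[theorem]{List}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Boundary Plateau laws: partial wetting and higher dimensions]{Boundary Plateau laws for partially wetted wires and in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

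\begin{document}

\begin{abstract}
We classify the $2$-dimensional cones in $\R^3$ which are Almgren minimizing with respect to a line, without assuming that they contain it. We then extend the boundary Plateau laws of De Lellis and Glaudo to polyhedral hypercones of every dimension. Those which contain the boundary are products of a Euclidean space with a member of one explicit list, which is governed by the demicubes and stops in $\R^8$. In $\R^4$ the list is exact.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Informal explanation of the main theorems}
Near a point of a smooth wire, a soap film is modeled by a cone whose area cannot be decreased by deformations that neither move nor cross a straight line $\ell$. De Lellis and Glaudo proved in \cite{DG1} that a cone of this kind which contains $\ell$ belongs to one of six families. In \cite{DG2} they reduced the six to four: one, two or three half-planes bounded by $\ell$, and the tetrahedral cone. The case in which the film wets only one half of $\ell$ is left open in \cite[Section 1.2]{DG1}.

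We improve this classification in two directions. First, we remove the assumption $\ell\subset E$. Apart from one or two half-planes bounded by the wire, the only cones which occur are Plateau's three interior cones, in arbitrary position.

Second, we remove the restriction on the dimension. In $\R^3$ every minimizing cone is made of flat sheets, and we consider cones of this kind in $\R^{n+1}$ which contain a boundary of codimension two. The tetrahedral cone turns out to be the first member of a series, which is dual to the demicubes. The second member is the cone over the $2$-skeleton of the hypercube. A direct comparison shows that the series stops being minimizing by $\R^9$, so a single list serves all dimensions.

\subsection{Rigorous statements}
Throughout, $n\geq2$ and $\Gamma=\{x_1=x_2=0\}\subset\R^{n+1}$. When $n=2$ we write $\ell$ for $\Gamma$. All cones are closed and have their vertex at the origin. We use the notion of minimality of \cite[Definition 1.2]{DG1}.

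\begin{definition}[Minimizing sets]\label{d:min}
The \emph{support} of a Lipschitz map $\Phi:\R^{n+1}\to\R^{n+1}$ is the closure of $W\cup\Phi(W)$, where $W=\{x:\Phi(x)\neq x\}$. The map is \emph{admissible} if its support is compact and disjoint from $\Gamma$. Let $E$ be a nonempty closed rectifiable set such that $\Ha^n$ restricted to $E$ is locally finite and has support $E$. Then $E$ is \emph{minimizing with respect to $\Gamma$} if
\[
\Ha^n(E\cap B)\leq\Ha^n(\Phi(E)\cap B)
\]
for every admissible $\Phi$ and every ball $B$ containing its support. Replacing $\Gamma$ by $\emptyset$ we obtain the sets which are \emph{minimizing without boundary}.
\end{definition}

By Taylor's theorem \cite{Taylor}, the cones of $\R^3$ which are minimizing without boundary are the planes, the $\mathbb Y$-cones (three half-planes meeting at equal angles), and the $\mathbb T$-cones (over the edges of a regular tetrahedron centered at the origin).

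\begin{theorem}\label{t:R3}
A cone $E\subset\R^3$ is minimizing with respect to $\ell$ if and only if it is one of the following:
\begin{itemize}
\item[(i)] a half-plane bounded by $\ell$;
\item[(ii)] two half-planes bounded by $\ell$ which form an angle in $[\frac{2\pi}3,\pi)$;
\item[(iii)] a plane, a $\mathbb Y$-cone or a $\mathbb T$-cone, in any position with respect to $\ell$.
\end{itemize}
In particular, if $E\cap\ell$ is a half-line, then $E$ is a $\mathbb T$-cone or a $\mathbb Y$-cone whose spine is not $\ell$.
\end{theorem}

A cone in $\R^{n+1}$ is \emph{polyhedral} if it is a finite union of $n$-dimensional convex polyhedral cones. To state the second theorem we need some notation.

\begin{definition}[Dual cones and demicubes]\label{d:dual}
For a convex polytope $K\subset\R^{n+1}$ set $H_K(x)=\max_{p\in K}p\cdot x$, and let $K^x$ be the face on which the maximum is attained. The \emph{cone dual to $K$} is
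\[
E(K)=\{x: K^x\text{ is not a single point}\}.
\]
A vector of $\{-1,1\}^m$ is \emph{even} or \emph{odd} according to its number of negative entries. For $3\leq m\leq n+1$, the \emph{demicube} $K_m\subset\R^m\times\{0\}$ is the convex hull of the even vectors.
\end{definition}

The edges of $K_m$ have length $\sqrt8$, and $E(K_m)$ contains $\Gamma$. The polytope $K_3$ is a regular tetrahedron and $K_4$ is a regular cross-polytope.

\begin{lista}\label{lista}\leavevmode
\begin{itemize}
\item[(a)] A half-hyperplane bounded by $\Gamma$.
\item[(b)] Two half-hyperplanes bounded by $\Gamma$ which form an angle in $[\frac{2\pi}3,\pi]$.
\item[(c)] Three half-hyperplanes bounded by $\Gamma$ which form equal angles.
\item[(d)] $E(K_3)$, the product of a $\mathbb T$-cone with $\R^{n-2}$.
\item[(e)] $E(K_4)$, the product of the cone over the $2$-skeleton of a $4$-cube with $\R^{n-3}$.
\item[(f)] $E(\conv(K_m\cup A))$, where $5\leq m\leq8$ and $A$ is a possibly empty subset of
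\[
(1+\sqrt{9-m})\,\{e_1,-e_1,e_2,-e_2\},
\]
which lies on a single coordinate axis if $m\leq7$.
\end{itemize}
\end{lista}

Up to isometries and Euclidean factors, (f) consists of fifteen cones: three for each of $m=5,6,7$, and six for $m=8$.

\begin{theorem}\label{t:main}
Let $n\geq2$ and let $E\subset\R^{n+1}$ be a polyhedral cone which contains $\Gamma$ and is minimizing with respect to it. Then, up to an isometry preserving $\Gamma$, $E$ belongs to List \ref{lista}. Conversely, the cones {\rm(a)--(e)} are minimizing.

In particular, in $\R^4$ a polyhedral cone containing $\Gamma$ is minimizing if and only if it is one of {\rm(a)--(e)}.
\end{theorem}

\begin{remark}\label{r:sharp}
For $n=2$ every minimizing cone is polyhedral, and Theorem \ref{t:main} is the theorem of \cite{DG2}. For $n\geq3$ it becomes false without the word ``polyhedral''. Indeed, Guaraco and Parise \cite{GP} proved that White's cone over Lawson's M\"obius band, which is bounded by a plane of $\R^4$, minimizes area modulo $2$. So do its products with Euclidean spaces, and admissible maps preserve boundaries modulo $2$.

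We do not decide which of the cones in (f) are minimizing. Thus, for $n\geq4$, Theorem \ref{t:main} falls short of a characterization by at most fifteen cones.
\end{remark}

\subsection{Tangent cones}
Blow-ups at a $C^2$ wire are cones which are minimizing with respect to the tangent line, whether or not the wire is wetted \cite[Corollary 4.6]{DG1}. Theorem \ref{t:R3} therefore has the following consequence.

\begin{corollary}
Let $E$ be a $2$-dimensional Almgren minimizing set in an open subset of $\R^3$, with respect to a $C^2$ curve $\gamma$. Then every tangent cone to $E$ at a point of $E\cap\gamma$ is one of the cones of Theorem \ref{t:R3}, with $\ell$ the tangent line to $\gamma$.
\end{corollary}

\subsection{Previous results}
The closest earlier result is \cite[Theorem 1.2]{DG2}, which is the case $\ell\subset E$ of Theorem \ref{t:R3}, and we use it. Two ideas of Section \ref{s:R3} also come from \cite{DG2}: a balancing identity, and the deformation of a chamber onto its medial axis with a logarithmic cutoff. That deformation cannot be applied when the wire runs through the chamber, because admissible maps cannot push the film across the wire. This is the new difficulty in Theorem \ref{t:R3}. The corresponding question for sliding minimal cones is discussed by David \cite{David}.

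In the absence of a boundary, polyhedral minimizing cones of $\R^4$ were studied by Valfells \cite{Valfells}. The minimality of the hypercube cone is due to Brakke \cite{Brakke}, and the paired calibrations of Section \ref{s:minimality} are due to Lawlor and Morgan \cite{LM}. The correspondence between balanced fans and polytopes in Section \ref{s:polytopes} is classical and goes back to Maxwell and Minkowski. We also use the classifications of Heppes \cite{Heppes} and Blind \cite{Blind}, which are stated where they are needed. We know of no earlier classification with boundary for $n\geq3$ of the kind given in Theorem \ref{t:main}.

\section{Plan of the paper}
In Section \ref{s:competitors} we show that a polyhedral set may be used as a competitor as soon as admissible maps bring the cone uniformly close to it. We also record a dimension reduction.

Theorem \ref{t:R3} is proved in Section \ref{s:R3}. If $\ell\not\subset E$, the link of $E$ is one of Heppes' ten nets. The medial axis deformation excludes all unwanted configurations except one family, based on the triangular prism. There the competitor needs an extra wall hanging from the wire, and the wall costs slightly less than what is gained.

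The proof of Theorem \ref{t:main} has three parts.
\begin{itemize}
\item[(I)] Apart from (a) and (b), the cone is dual to a polytope whose $3$-dimensional faces are regular tetrahedra (Section \ref{s:polytopes}). This part does not require $\Gamma\subset E$.
\item[(II)] If $\Gamma\subset E$, the polytope is a segment, a triangle, or a demicube with at most four pyramids attached (Section \ref{s:demicubes}).
\item[(III)] The cone $E(K_9)$ is not minimizing (Section \ref{s:nine}).
\end{itemize}
The converse statements are proved in Section \ref{s:minimality}. No step is computer assisted.

\section{Approximate competitors}\label{s:competitors}

The following proposition plays the role of the relaxed conditions of \cite[Section 10]{DG1}. Observe that a composition of admissible maps is admissible.

\begin{proposition}\label{p:approx}
Let $E$ be a polyhedral cone which is minimizing with respect to $\Gamma$. Let $X$ be a finite union of closed convex polyhedra of dimension at most $n$, which agrees with $E$ outside $B_R$. Assume that for every $\eta>0$ there is an admissible $\Phi$, supported in $B_R$, such that $\Phi(E)$ lies in the $\eta$-neighborhood of $X\cup\Gamma$. Then
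\[
\Ha^n(E\cap B_R)\leq\Ha^n(\Psi(X)\cap B_R)
\]
for every admissible $\Psi$ supported in $B_R$, and in particular for the identity.
\end{proposition}

\begin{lemma}\label{l:reduction}
Let $E$ be a polyhedral cone which is minimizing with respect to $\Gamma$.
\begin{itemize}
\item[(i)] The tangent cone to $E$ at $q\in E$ is minimizing with respect to $\Gamma$ if $q\in\Gamma$, and without boundary otherwise.
\item[(ii)] If $E=E'\times\R^k$ and $\Gamma=\Gamma'\times\R^k$ with $\dim\Gamma'\geq1$, then $E'$ is minimizing with respect to $\Gamma'$. Likewise, if $E'\times\R^k$ is minimizing without boundary, so is $E'$.
\end{itemize}
\end{lemma}

\subsection{Proof of Proposition \ref{p:approx}}
Write points as $(w,y)\in\Gamma^\perp\times\Gamma$ and let $\|\cdot\|$ be the maximum norm. For $\delta>0$ set
\[
b(y)=\delta\,(2-\|y\|/R),\qquad Z=\{\|w\|\leq b(y)\}.
\]
Then $Z$ is a polytope with $\Ha^n(\partial Z)\leq C\delta$. We take $\delta$ so small that $Z$ misses the support of $\Psi$.

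\step{Step 1. Retraction onto $X\cup Z$.}
The polyhedron $Y=X\cup Z$ is, on bounded sets, a piecewise linear neighborhood retract. Cutting off such a retraction we obtain a Lipschitz map $\rho$, supported in $B_{3R/2}$, which fixes $Y$, moves points by less than $\delta/4$, and sends a neighborhood of $Y\cap\overline B_R$ into $Y$. Since $Z$ contains $B_{3R/2}\cap\{\|w\|\leq\delta/2\}$, the map $\rho$ is admissible. For small $\eta$, the admissible map $\Phi_1=\rho\circ\Phi$ sends $E$ into $Y$. Choose $s\in(0,\delta)$ so that the support of $\Phi_1$ misses $\{\|w\|\leq2s\}$.

\step{Step 2. Emptying $Z$.}
Let $\Theta$ fix $y$ and the direction of $w$, and change $r=\|w\|$ into
\[
\max\Big\{r,\ \min\big\{b(y),\ s+\tfrac{2\delta}{s}(r-s)\big\}\Big\}.
\]
This map is the identity outside $Z$ and on $\{r\leq s\}$, so it is admissible. It maps $Z\cap\{r\geq2s\}$ into $\partial Z$, and $|D_w\Theta|\leq C\delta/s$, $|D_y\Theta|\leq C$. Hence
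\[
\Psi\circ\Theta\circ\Phi_1(E)\subset\Psi(X)\cup\partial Z\cup\Theta(E\cap Z\cap\{r\leq2s\}).
\]
The cone $E$ lies in finitely many linear hyperplanes $L$. If $L\supset\Gamma$, then $\Theta(L\cap Z)\subset L\cap Z$, which has area at most $C\delta$. Otherwise $L\cap Z\cap\{r\leq2s\}$ has area at most $Cs^2$, and the Jacobian of $\Theta$ on $L$ is at most $C(\delta/s)^2$. Minimality thus gives the asserted inequality up to an error $C\delta$, and we let $\delta\downarrow0$. \qed

\subsection{Proof of Lemma \ref{l:reduction}}
Near $q$ the set $E$ coincides with a translate of its tangent cone, so (i) follows by rescaling competitors.

For (ii), let $\Phi$ be admissible for $\Gamma'$ and identify $(\Gamma')^\perp$ with $\mathbb C$. The map $\Phi$ preserves the complement of $\Gamma'$ and fixes a loop which generates its fundamental group. Hence $\Phi(w,y)=(e^{\alpha}w,y+\beta)$ for $w\neq0$, with locally Lipschitz functions $\alpha$ and $\beta$. Since $\dim\Gamma'\geq1$, a thin punctured tube around $\Gamma'$ and the exterior of a large ball have connected union. We may therefore take $\alpha$ and $\beta$ compactly supported in $\{w\neq0\}$. Set $\Phi_s(w,y)=(e^{s\alpha}w,y+s\beta)$. In the case without boundary use instead the linear homotopy $\Phi_s$ from the identity to $\Phi$.

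With $\chi(\zeta)=\min\{1,(L+1-|\zeta|)^+\}$, the map $(x,\zeta)\mapsto(\Phi_{\chi(\zeta)}(x),\zeta)$ is admissible, and its Lipschitz constant does not depend on $L$. If $\Phi$ decreases the area of $E'$, this map gains a multiple of $L^k$ and loses at most $CL^{k-1}$. This is impossible for large $L$. \qed

\section{Cones which do not contain the wire}\label{s:R3}

Here we prove the ``only if'' part of Theorem \ref{t:R3}. Let $\N=E\cap\partial B_1$ and $\ell\cap\partial B_1=\{P,-P\}$. If both points belong to $\N$, the conclusion is \cite[Theorem 1.2]{DG2}. We therefore assume $-P\notin\N$.

\subsection{The link is a Heppes net}
The proof of \cite[Proposition 4.3]{DG1} examines one point of the link at a time, and gives the following description whether or not $\ell\subset E$. The set $\N$ is a finite union of geodesic arcs. At each vertex not on $\ell$, three arcs meet at equal angles. If $P\in\N$, then one, two or three arcs leave $P$, at mutual angles of at least $\frac{2\pi}3$. In particular $E$ is polyhedral.

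For $a\in\R^3$, the product of the Killing field $a\times x$ with the unit tangent of a geodesic is constant along the geodesic. Summing over the arcs, we find that the sum of the unit tangents leaving $P$ is orthogonal to $a\times P$ for every $a$. So this sum vanishes, and $P$ is a regular point or a triple point of $\N$, if it belongs to $\N$ at all.

Thus $\N$ is one of the ten nets of Heppes \cite{Heppes} (see also \cite{Taylor}). Three of them are the links of the cones in (iii). One is the triangular prism, which has two triangular and three quadrilateral faces. Each of the other six has at least six faces, all of which are convex quadrilaterals or pentagons. We must exclude the last seven nets.

The point $-P$ lies in the closure of exactly one face, and $P$ in the closure of at most three. Hence one of the following holds.
\begin{itemize}
\item[(A)] Some face $F$ with $k\in\{4,5\}$ sides has closure disjoint from $\ell$.
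\item[(B)] $\N$ is the prism, $P$ lies on the closed edge common to two quadrilaterals, and $-P$ lies in the third quadrilateral, which we call $F$.
\end{itemize}

\subsection{The medial axis competitor}
We need a piecewise linear version of the construction of \cite[Section 2]{DG2}. Let $C$ be the closed cone over $F$, with faces $\Sigma_1,\dots,\Sigma_k$ and inner unit normals $\nu_1,\dots,\nu_k$. Set
\[
d(x)=\min_i\nu_i\cdot x,\qquad V_i=\{x\in C:\nu_i\cdot x=d(x)\},\qquad M_{ij}=V_i\cap V_j.
\]
If $\Sigma_i$ and $\Sigma_j$ are adjacent, then $|\nu_i-\nu_j|=1$. If they are not, then $M_{ij}\cap\{d\leq1\}$ is bounded. Let
\[
g=\sum_{\substack{i<j\\ \text{not adjacent}}}\big(|\nu_i-\nu_j|-1\big)\,\Ha^2(M_{ij}\cap\{d\leq1\}).
\]
By \cite[Proposition 1.6]{DG2}, which is a statement about the polygon $F$ alone, every term of this sum is nonnegative. Moreover, $g>0$ unless some point of $F$ is equidistant from all its sides.

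Fix a unit vector $e$ with $e\cdot x>0$ on $C\setminus\{0\}$, and a large integer $J$. Let $\phi$ equal $1$ up to $2^J$, decrease linearly by $1/J$ on each interval $[2^j,2^{j+1}]$ with $J\leq j<2J$, and vanish afterwards. Put $f(x)=\phi(e\cdot x)$ and
\[
D=\{x\in C:d(x)<f(x)\},\qquad S=\{x\in C:d(x)=f(x)>0\}.
\]
Let $X$ be the closure of $(E\setminus D)\cup S\cup\bigcup_{i<j}(M_{ij}\cap D)$. It is a finite union of convex polyhedra, and it agrees with $E$ outside a ball $B_R$.

Apply the divergence theorem to the constant field $\nu_i$ on $D\cap V_i$ and sum over $i$. If $\nu_S$ is the outer normal of $D$ along $S$, we obtain
\[
\Ha^2(\partial C\cap D)=\sum_i\int_{S\cap V_i}\nu_i\cdot\nu_S+\sum_{i<j}|\nu_i-\nu_j|\,\Ha^2(M_{ij}\cap D).
\]
On $S\cap V_i$ the vector $\nu_S$ is parallel to $\nu_i-\nabla f$, so $1-\nu_i\cdot\nu_S\leq c_0|\nabla f|^2$. Since $\int\phi'(s)^2s\,ds\leq 2/J$, for large $J$ we get
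\begin{equation}\label{e:gain}
\Ha^2(X\cap B_R)-\Ha^2(E\cap B_R)\leq\frac{c_1}{J}-g,
\end{equation}
with $c_1$ independent of $J$.

Next we describe the deformations. The set $D\cap V_i$ is the region between $\Sigma_i$ and the graph, in the direction $\nu_i$, of a function $u_i:\Sigma_i\to[0,1]$. Indeed $u_i(x)$ is the smaller of the exit time of $x+t\nu_i$ from $V_i$ and the solution of $t=f(x+t\nu_i)$. So $u_i$ is Lipschitz, has bounded support and vanishes on the edges of $\Sigma_i$, and its graph lies in $X$.

Given $\eta>0$ and Lipschitz functions $0\leq v_i\leq(u_i-\eta)^+$, define
\begin{equation}\label{e:push}
\Phi(x+t\nu_i)=x+\Big(t+\big(\min\{v_i(x)-t,\ v_i(x)+t/\kappa\}\big)^+\Big)\nu_i
\end{equation}
for $x\in\Sigma_i$ and $-\kappa v_i(x)\leq t\leq v_i(x)$, and let $\Phi$ be the identity elsewhere. For small $\kappa>0$ the $k$ regions in which $\Phi$ moves points have disjoint closures, and their parts with $t\leq0$ stay away from $\ell$ and from $E\setminus\Sigma_i$. The Lipschitz map $\Phi$ sends $\Sigma_i$ onto the graph of $v_i$ and fixes the rest of $E$.

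\subsection{Case (A)}
Take $v_i=(u_i-\eta)^+$. Since $\ell\cap C=\{0\}$, the map $\Phi$ is admissible, and $\Phi(E)$ lies within distance $\eta$ of $X$. If $g>0$, then \eqref{e:gain} contradicts Proposition \ref{p:approx} for large $J$.

If $g=0$, there is a point $q$ in the interior of $C$ with $\nu_i\cdot q=\frac12$ for all $i$. In a ball around $q$ which is independent of $J$ and disjoint from $\ell$, the set $X$ consists of $k\geq4$ half-planes with a common boundary. By Taylor's theorem, some $\Psi$ supported in this ball decreases its area, by an amount independent of $J$. Again Proposition \ref{p:approx} is contradicted for large $J$.

\subsection{Case (B)}
The cone over the prism is dual to the bipyramid formed by two regular tetrahedra. In coordinates adapted to it, rather than to $\ell$, the vertices of the bipyramid are $0,-\nu_1,\dots,-\nu_4$, where
\[
\nu_1=\big(\tfrac1{\sqrt3},0,\sqrt{\tfrac23}\big),\qquad\nu_3=\big(\tfrac1{\sqrt3},0,-\sqrt{\tfrac23}\big),\qquad\nu_{2},\nu_4=\big(\tfrac{\sqrt3}2,\pm\tfrac12,0\big).
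\]
The sheet which separates the other two quadrilateral chambers is $\{x_2=0,\ |x_3|\leq-x_1/\sqrt8\}$. After a reflection, $-P$ is therefore a positive multiple of $(1,0,\mu)$ with $0\leq\mu\leq1/\sqrt8$. In particular $\ell\cap C\subset V_3$.

We have $M_{24}=\{0\}$, while
\[
M_{13}\cap\{d\leq1\}=\{x_3=0,\ \sqrt3\,|x_2|\leq x_1\leq\sqrt3\}
\]
has area $\sqrt3$. Since $|\nu_1-\nu_3|=\sqrt{8/3}$, we obtain $g=2\sqrt2-\sqrt3$.

We add to $X$ the wall
\[
T=\{x_2=0,\ 0\leq x_3\leq\mu x_1,\ \nu_3\cdot x\leq1\}.
\]
For large $J$ this is the part of $\overline D\cap V_3\cap\{x_2=0\}$ which lies beyond the wire, as seen from $\Sigma_3$. It is a triangle with base $\sqrt3$ and height $\sqrt3\mu/(1-\sqrt2\mu)$, so
\[
\Ha^2(T)=\frac{3\mu}{2(1-\sqrt2\mu)}\leq\frac3{\sqrt8}.
\]
The half-line $\ell\cap C$ is the graph over $\Sigma_3\cap\{x_2=0\}$ of a nonnegative linear function $\omega$. Extend $\omega$ to $\Sigma_3$ so that it does not depend on $x_2$. In \eqref{e:push} take
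\[
v_3=\big(\min\{u_3,\ \omega+|x_2|/\eta\}-\eta\big)^+,\qquad v_i=(u_i-\eta)^+\quad(i\neq3).
\]
On $\{x_2=0\}$ we have $v_3\leq(\omega-\eta)^+$, so $\Phi$ is admissible. Wherever $v_3\neq(u_3-\eta)^+$ we have $|x_2|\leq\eta$ and $\omega-\eta\leq v_3\leq u_3$, so there the graph of $v_3$ lies within a multiple of $\eta$ of $T$. Thus Proposition \ref{p:approx} applies to $X\cup T$. Together with \eqref{e:gain} it gives, as $J\to\infty$,
\[
0\leq\frac3{\sqrt8}-(2\sqrt2-\sqrt3)=\frac{\sqrt{24}-5}{\sqrt8}.
\]
This is false, and the proof is complete. \qed

\section{From cones to polytopes}\label{s:polytopes}

The cone $E(K)$ is the union of the normal cones to the edges of $K$, and its tangent cone at $x$ is $E(K^x)$. It does not change when $K$ is translated or dilated.

\begin{definition}
A convex polytope of positive dimension is \emph{tetrahedral} if all its faces of dimension $1$, $2$ and $3$ are regular simplices with edges of length $\sqrt8$. Here the polytope counts as one of its faces.
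\end{definition}

\begin{proposition}\label{p:structure}
Let $E$ be a polyhedral cone which is minimizing with respect to $\Gamma$, and which may or may not contain $\Gamma$. Then either $E$ is as in List \ref{lista}{\rm(a)} or {\rm(b)}, or $E=E(K)$ for a tetrahedral polytope $K$.
\end{proposition}

\begin{proof}
Subdivide $\R^{n+1}$ into a fan of pointed polyhedral cones so that $E$ and $\Gamma$ are unions of cones of the fan. Let $E_\sigma$ be the tangent cone to $E$ at the relative interior points of a cone $\sigma$ of the fan.

\step{Step 1. Local models.}
Let $\dim\sigma=n-2$ and $\sigma\subset E$. Then $E_\sigma$ is the product of the span of $\sigma$ with a cone in $\sigma^\perp\cong\R^3$. By Lemma \ref{l:reduction}, this cone is one of those of Theorem \ref{t:R3} if $\sigma\subset\Gamma$. Otherwise it is of type (iii), by Taylor's theorem.

For $\dim\sigma=n-1$, let $r(\sigma)$ be the sum of the inner unit conormals of the $n$-dimensional cones of $E$ which contain $\sigma$. The local models show that $r(\sigma)\neq0$ only if $\sigma\subset\Gamma$ and the model at each facet of $\sigma$ is of type (i) or (ii).

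\step{Step 2. Balanced weights.}
Give nonnegative weights to the $n$-dimensional cones of a fan, and suppose that the weighted sum of the conormals vanishes at each $(n-1)$-dimensional cone. Assign a vector $p$ to each $(n+1)$-dimensional cone by the following rule: on crossing a wall of weight $w$ in the direction of its unit normal $\nu$, the vector increases by $w\nu$.

Around an $(n-1)$-dimensional cone the normals are the conormals turned by a right angle, so the increments add up to zero. The complement of the cones of dimension at most $n-2$ is simply connected. Hence the assignment is consistent. The function $x\mapsto p\cdot x$ is continuous and, the weights being nonnegative, convex. It therefore equals $H_K$ for a polytope $K$. The union of the walls of positive weight is $E(K)$, and the weights are the lengths of the corresponding edges.

\step{Step 3. The case $r\not\equiv0$.}
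Suppose $r(\sigma)\neq0$. Then $E'=E_\sigma$ is as in (a) or (b), and it is also the tangent cone along each facet of $\sigma$. Being invariant under translations along $\Gamma$, it is the tangent cone along the neighbors of $\sigma$ in $\Gamma$ too. By connectedness, $E'$ is the tangent cone along every cone of dimension $n-1$ or $n-2$ in $\Gamma$. In particular $r$ has the same value $r_0$ on all the $(n-1)$-dimensional cones of $\Gamma$.

Give weight $1$ to $E$ and add weight $|r_0|$ on the half-hyperplane $\{y-sr_0:y\in\Gamma,\ s\geq0\}$, refining the fan if necessary. These weights are balanced, so Step 2 produces a polytope $K$. Along each $(n-2)$-dimensional cone of $\Gamma$ the weights are locally invariant under translations parallel to $\Gamma$. So the piecewise linear function $H_K|_\Gamma$ has no crease, and it is linear. This means that $K$ lies in a translate of $\Gamma^\perp$. The weights, and hence $E$, are then invariant under translations along $\Gamma$. We conclude that $E=E'$.

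\step{Step 4. The case $r\equiv0$.}
Give weight $\sqrt8$ to $E$. By Step 2, $E=E(K)$ for a polytope whose edges have length $\sqrt8$. All the local models are of type (iii). The cone dual to a face of $K$ of dimension $2$ or $3$ is $E_\sigma$ for some $\sigma$ of dimension $n-1$ or $n-2$, respectively. So it is a cylinder over a $\mathbb Y$-cone or a $\mathbb T$-cone, and the face has three or four vertices. Thus $K$ is tetrahedral.
\end{proof}

\section{Demicubes}\label{s:demicubes}

This section is purely geometric. Its goal is the following statement.

\begin{proposition}\label{p:demicube}
Let $K$ be a tetrahedral polytope with $\Gamma\subset E(K)$. Then either $K$ is a segment or a triangle parallel to $\Gamma^\perp$, or, up to a translation and an isometry preserving $\Gamma$,
\[
K=\conv(K_m\cup A)\qquad\text{for some }m\geq3.
\]
The set $A$ is empty unless $5\leq m\leq8$, in which case it is as in List \ref{lista}{\rm(f)}.
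\end{proposition}

\subsection{Preliminaries on polytopes}
The \emph{link} of a face $\Delta$ of $K$ is the part of the tangent cone of $K$ along $\Delta$ which is orthogonal to $\Delta$. It is a pointed cone, and its $j$-dimensional faces correspond to the faces of $K$ of dimension $\dim\Delta+j$ which contain $\Delta$. Two extreme rays of a cone are \emph{adjacent} if they span a $2$-dimensional face. A $3$-dimensional face cuts out of the unit sphere a convex polygon, whose perimeter is less than $2\pi$. We call it a \emph{polygon} of the cone.

We use the following known facts.
\begin{itemize}
\item[(P1)] The vertices of a polytope at which an affine function is positive span a connected subgraph of its graph. The same holds for the extreme rays of a pointed polyhedral cone and a linear function. (See the proof of Balinski's theorem in \cite[Section 3.5]{Ziegler}.)
\item[(P2)] A polytope whose $2$-dimensional faces are centrally symmetric is a Minkowski sum of segments \cite[Theorem 3.5.2]{Schneider}.
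\item[(P3)] A $4$-dimensional polytope whose facets are regular tetrahedra is a simplex, a cross-polytope, a $600$-cell, or a bipyramid over a tetrahedron or over an icosahedron \cite{Blind}.
\item[(P4)] $K_m$ is the set of $x\in[-1,1]^m$ with $o\cdot x\leq m-2$ for every odd vector $o$.
\end{itemize}
Permutations of $x_3,\dots,x_m$, the exchange of $x_1$ and $x_2$, and even numbers of sign changes preserve both $K_m$ and $\Gamma$. The words ``by symmetry'' will refer to these maps.

\subsection{The demicube inside $K$}\leavevmode

\step{Step 1. The projection of $K$ on $\Gamma$ is a cube.}
Call this projection $Q$. For a face $G$ of $Q$, let $K_G$ be the set of points of $K$ which project into $G$. It equals $K^x$ for some $x\in\Gamma$, so it is a face of $K$ which is not a point. Moreover $\dim K_G\leq\dim G+2$. If $Q$ is a point, then $K$ is a segment or a triangle parallel to $\Gamma^\perp$. From now on we assume that it is not.

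If $G=[q,q']$ is an edge, $K_G$ is a simplex with at most four vertices which contains the disjoint faces $K_q$ and $K_{q'}$. So $K_G$ is a tetrahedron, and $K_q$, $K_{q'}$ are opposite edges of it. They are orthogonal to each other and parallel to $\Gamma^\perp$. The segment joining their midpoints is orthogonal to both, hence parallel to $\Gamma$, and it has length $2$. After a translation, each $K_q$ therefore has midpoint $q$. Its direction alternates between two orthogonal lines of $\Gamma^\perp$ as we move along the edges of $Q$.

Let $q',q,q''$ be consecutive vertices of a $2$-dimensional face $G$ of $Q$. The link of $K_q$ in the $4$-dimensional polytope $K_G$ is a polygon with sides of length $\arccos\frac13>\frac\pi3$, so it has at most five sides. Two disjoint sides come from the tetrahedra over $[q,q']$ and $[q,q'']$, and some third side must join them. Thus an endpoint of $K_{q'}$ is at distance $\sqrt8$ from an endpoint of $K_{q''}$. The square of this distance is either $|q'-q''|^2$ or $|q'-q''|^2+8$. It follows that $|q'-q''|^2=8$, so that $G$ is a square.

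By (P2), $Q$ is a sum of pairwise nonparallel segments. Any two of them are parallel to a common $2$-dimensional face, so they are orthogonal, and $Q$ is a cube. We choose coordinates in which $Q=[-1,1]^{m-2}$ and the edges $K_q$ are parallel to $e_1\pm e_2$. After a reflection if necessary, the endpoints of these edges are exactly the even vectors. Hence $K\subset\R^m$, every vertex of $K_m$ is a vertex of $K$, and
\begin{equation}\label{e:slab}
|x_j|\leq1\quad\text{on $K$, for }3\leq j\leq m.
\end{equation}

\step{Step 2. The odd inequalities.} We claim that
\begin{equation}\label{e:odd}
o\cdot x\leq m-2\quad\text{on $K$, for every odd vector }o.
\end{equation}
Consider the edge $K_q$ with $q=(0,0,1,\dots,1)$. A vertex which forms a triangular face with it has the form
\[
(s,-s,1-t_3,\dots,1-t_m),\qquad t_j\geq0,\qquad2s^2+|t|^2=6.
\]
These vertices generate the link of $K_q$. Among them are the $2(m-2)$ vertices of $K_m$ for which $s=\pm1$, one $t_j$ equals $2$, and the others vanish. The latter generate the cone $\{t_j\geq0,\ 2|s|\leq\sum t_j\}$.

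Suppose the link has further extreme rays. Since its graph is connected, one of them, generated by $(s,t)$, is adjacent to one of those just listed. The two vertices are then at distance $\sqrt8$, which means $t_j\pm s=1$ for some $j$. On the other hand $2|s|>\sum t_i\geq|t|$, which gives $|s|>1$ and $|t|<2$. But $0\leq t_j<2$ and $t_j\pm s=1$ imply $|s|\leq1$, a contradiction.

By symmetry, $K$ and $K_m$ have the same tangent cone along every edge $K_q$. Each inequality in \eqref{e:odd} holds on $K_m$ and is an equality on one of these edges. The claim follows.

\step{Step 3. Faces of dimension four.}
Call an edge of $K$ \emph{crossing} if some $x_j$ with $j\geq3$ takes the values $-1$ and $1$ at its endpoints. A nonconstant linear function cannot attain its maximum and its minimum over an icosahedron, or over a $600$-cell, at adjacent vertices $v$ and $v'$. Indeed, by central symmetry $v$ and the antipode of $v'$ would lie in a common proper face, and they do not. Also, every triangular face of the icosahedral bipyramid has an edge on the icosahedron. So \eqref{e:slab} and (P3) give:
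\begin{itemize}
\item[($*$)] A $4$-dimensional face of $K$ which contains a triangle with three crossing edges is a simplex, a cross-polytope or a tetrahedral bipyramid. The squared distance between two of its vertices is $8$, $16$ or $20$.
\end{itemize}

If $m=3$, then $K=K_3$ by Step 1. If $m=4$, then by \eqref{e:odd} the four vertices of $K_4$ on the hyperplane $x_1-x_2-x_3-x_4=2$ span a facet of $K$. The three with $x_1=1$ form a triangle with crossing edges. Since $K$ has at least eight vertices, ($*$) shows that $K=K_4$.

\subsection{The pyramids}
Let $m\geq5$. We prove by induction on $m$ that, in the coordinates of Step 1, the vertices of $K$ outside $K_m$ form a set $A$ as in the proposition. The inductive hypothesis applies to the faces $K\cap\{x_3=\pm1\}$, and it implies:
\begin{equation}\label{e:induction}
\text{no vertex of $K$ has }x_1>1\text{ and }|x_2|=|x_3|=1.
\end{equation}
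Call a point \emph{high} if $x_1>1$. In Steps 4 to 8 we assume that $K$ has a high point.

\step{Step 4. The link of a triangle.}
Put $t_0=x_1-1$ and $t_j=1-x_j$ for $5\leq j\leq m$. Write $t=(t_0,t_5,\dots,t_m)$, and let $a_j$ be the unit vector in the direction of $t_j$. By Step 3 the face $K\cap\{t_5=\dots=t_m=0\}$ is a copy of $K_4$, so the tetrahedron $K_m\cap\{t=0\}$ is a face of $K$. One of its vertices is $z=(1,\dots,1)$. Let $\theta$ be the opposite triangle, whose three edges are crossing.

A point at distance $\sqrt8$ from the three vertices of $\theta$ satisfies
\begin{equation}\label{e:sphere}
x_2=x_3=x_4=\lambda,\qquad|t|^2=(1-\lambda)(5+3\lambda)
\end{equation}
for some $\lambda$, and we denote it by $(\lambda,t)$. Its distance from the center $(-\frac13,0)$ of $\theta$ is $4/\sqrt3$.

Let $\Lambda$ be the part of the link of $\theta$ where $t_0\geq0$. By \eqref{e:slab} and \eqref{e:odd}, its facet $\{t_0=0\}$ is the simplicial cone
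\[
t_j\geq0\quad(5\leq j\leq m),\qquad3\lambda+1+\sum_{j\geq5}t_j\geq0,
\]
which is generated by the vertices $z=(1,0)$ and $w_j=(-1,2a_j)$ of $K_m$. The other extreme rays of $\Lambda$ are generated by high vertices which form a tetrahedral face with $\theta$, and there is at least one of them. We call all these vertices \emph{generators}. They satisfy \eqref{e:sphere}, and the cosine of the angle between two of them is $1-\frac3{32}|w-w'|^2$.

Two adjacent generators either both have $t_0=0$, or lie in a $4$-dimensional face of $K$ containing $\theta$. By inspection in the first case, and by ($*$) in the second,
\begin{equation}\label{e:adjacent}
|w-w'|^2\in\{8,16,20\}\qquad\text{for adjacent generators.}
\end{equation}
In particular the corresponding cosine is at most $\frac14$. By \eqref{e:slab} every generator $w=(\lambda,t)$ has $\lambda\geq-1$, so
\begin{equation}\label{e:near}
|w-z|^2=8(1-\lambda)\leq16.
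\end{equation}
By \eqref{e:induction}, a high generator has $\lambda>-1$. Consequently a high generator adjacent to $z$ has $\lambda=0$ and $|t|^2=5$.

\step{Step 5. Every polygon of $\Lambda$ containing $z$ is a triangle.}
Let $w$ and $w'$ be the neighbors of $z$ in such a polygon. All coordinates of $t$ are nonnegative on $\Lambda$, and
\begin{equation}\label{e:distances}
|w_i-w_j|^2=8,\qquad|w_j-(0,t)|^2=12-4t_j,\qquad|(0,t)-(0,t')|^2=10-2\,t\cdot t'.
\end{equation}
So $|w-w'|^2<16$, that is, the cosine of the angle between $w$ and $w'$ exceeds $-\frac12$.

The polygon has at most four sides, because $5\arccos\frac14>2\pi$. Suppose it has four, with fourth vertex $w''$. Denoting unit vectors by hats, we have
\[
\xi:=\alpha\hat z+\gamma\hat w''=\beta\hat w+\delta\hat w'
\]
for some positive $\alpha,\beta,\gamma,\delta$. Multiplying the two expressions gives $|\xi|^2\leq\frac14(\alpha+\gamma)(\beta+\delta)$. By \eqref{e:near}, $\hat z\cdot\hat w''\geq-\frac12$, so $|\xi|\geq\frac12(\alpha+\gamma)$. Since $\hat w\cdot\hat w'>-\frac12$, also $|\xi|>\frac12(\beta+\delta)$. These three inequalities are incompatible.

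So the polygon is a triangle, and \eqref{e:adjacent} gives $|w-w'|^2=8$.

\step{Step 6. The apex.}
Let $\Lambda'$ be the projection of $\Lambda$ along $z$ onto the space of the variable $t$. It lies in the positive orthant. Its extreme rays are generated by the $a_j$ and by some vectors $t$ with $t_0>0$ and $|t|^2=5$, which we again call high. Its $2$-dimensional faces correspond to the polygons of Step 5. By \eqref{e:distances},
\begin{equation}\label{e:ones}
t_j=1\ \text{ if $t$ is adjacent to $a_j$},\qquad t\cdot t'=1\ \text{ if $t$ is adjacent to $t'$}.
\end{equation}

We claim that every polygon of $\Lambda'$ containing $a_5$ is a triangle. Such a polygon lies in the spherical triangle spanned by $a_5$ and the projections on $a_5^\perp$ of the two neighbors of $a_5$. That triangle lies in the orthant, so the polygon has perimeter at most $270^\circ$. On the other hand, the polygon has at most two sides joining a high vector to some $a_j$, and these have length $\arccos\frac1{\sqrt5}>63^\circ$. Its other sides have length $90^\circ$ or $\arccos\frac15>78^\circ$. With four or more sides its perimeter would exceed $282^\circ$, which proves the claim.

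Two high neighbors $t,t'$ of $a_5$ satisfy $t\cdot t'\geq t_0t_0'+1>1$. By \eqref{e:ones} they are not adjacent, so by the claim they do not lie in a common polygon with $a_5$. Applying (P1) to the projection of $\Lambda'$ along $a_5$, we see that $a_5$ has exactly one high neighbor $t^*$. This projection is then simplicial. So $a_5$, $t^*$ and any other $a_j$ lie in a common triangle, and \eqref{e:ones} gives $t^*_j=1$ for all $j\geq5$. Since $|t^*|^2=5$ and $t_0^*>0$, we conclude that
\[
m\leq8,\qquad t^*=(h,1,\dots,1),\qquad\text{where }h:=\sqrt{9-m}\geq1.
\]
In the original coordinates, the generator $(0,t^*)$ is the vertex $u=(1+h)e_1$.

\step{Step 7. Inequalities for the high points.}
Suppose that $\Lambda$ has a high generator other than $u$. By (P1) one such generator $w=(\lambda,t)$ is adjacent to $u$. We have $-1<\lambda<1$, so \eqref{e:sphere} gives $t\cdot t^*\geq|t|>1-\lambda$. Hence
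\[
|w-u|^2=10-2\lambda-2\,t\cdot t^*<8,
\]
which contradicts \eqref{e:adjacent}.

Thus $\Lambda$ is the simplicial cone generated by $z$, $u$ and the $w_j$. Put $r=1-(x_1-1)/h$. The facets opposite to $w_j$ and to $z$ give, on $K\cap\{x_1\geq1\}$, the inequalities $x_j\leq r$ and $-x_2-x_3-x_4+\sum_{j\geq5}x_j\leq(m-3)r$. By symmetry, on $K\cap\{x_1\geq1\}$ we have
\begin{equation}\label{e:cap}
|x_j|\leq r\quad(j\geq3),\qquad o'\cdot(x_2,\dots,x_m)\leq(m-3)\,r\quad\text{for every odd }o'\in\{-1,1\}^{m-1}.
\end{equation}

\step{Step 8. The only high vertex is $u$.}
Otherwise, by (P1), a high vertex $w=(x_1,x_2,y)$ is joined to $u$ by an edge. Since $1<x_1\leq1+h$,
\begin{equation}\label{e:last}
8=|w-u|^2<h^2+x_2^2+|y|^2.
\end{equation}
As $h^2+1+(m-2)=8$, this forces $|x_2|>1$, and by symmetry we may assume $x_2>1$. Steps 4 to 7 then apply with $x_1$ and $x_2$ exchanged. With $s=1-(x_2-1)/h$, \eqref{e:cap} gives $|y_j|\leq s$ for all $j$, and
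\[
(m-3)s\geq x_1+\max_{o''\text{ odd}}o''\cdot y>1+\sum_j|y_j|-2\min_j|y_j|\geq1+\frac{m-4}{m-2}\sum_j|y_j|.
\]
Therefore $\frac1{m-3}<s<1$, and the right-hand side of \eqref{e:last} is at most
\[
\varphi(s)=h^2+\big(1+h(1-s)\big)^2+\frac{m-2}{m-4}\,s\,\big((m-3)s-1\big).
\]
The function $\varphi$ is convex and $\varphi(1)=8$. Moreover $\varphi(\frac1{m-3})=h^2+(1+\frac{m-4}{m-3}h)^2$ equals $8$ for $m=5$, and is less than $7.7$ for $m=6,7,8$. So $\varphi(s)\leq8$, which contradicts \eqref{e:last}.

\step{Step 9. Conclusion.}
By \eqref{e:slab}, \eqref{e:odd} and (P4), a vertex of $K$ outside $K_m$ has $|x_1|>1$ or $|x_2|>1$. By Steps 4 to 8 and symmetry, such a vertex exists only if $m\leq8$, and it is one of $\pm(1+h)e_1$, $\pm(1+h)e_2$.

Finally, suppose that $m\leq7$ and that both $(1+h)e_1$ and $(1+h)e_2$ are vertices. Since $h>1$, they are the only vertices which maximize $x_1+x_2$. They then span an edge of length $\sqrt2(1+h)>\sqrt8$, which is impossible. By symmetry $A$ lies on one axis. This proves Proposition \ref{p:demicube}. \qed

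\section{A competitor in $\R^9$ and proof of Theorem \ref{t:main}}\label{s:nine}

\begin{proposition}\label{p:nine}
The cone $E(K_9)\subset\R^9$ is not minimizing with respect to $\Gamma$.
\end{proposition}

\begin{proof}
Write $E=E(K_9)$ and $H=H_{K_9}$, and set
\[
B=\{H\leq1\},\qquad\Pi=\{x_1=x_2\leq0\},\qquad X=\overline{E\setminus B}\cup\partial B\cup(\Pi\cap B).
\]

\step{Step 1. Proposition \ref{p:approx} applies to $X$.}
For small $\eta>0$, the convex wedge
\[
V=\{x_1+x_2+|x_1-x_2|/\eta\leq\eta\}
\]
contains $\Gamma$ in its interior, and $V\cap B$ shrinks to $\Pi\cap B$ as $\eta\downarrow0$. The point $c=\frac1{10}(1,\dots,1)$ does not belong to $E$. The set $\Omega=\operatorname{int}B\setminus V$ is the union of two convex open sets which both contain $c$, so it is star-shaped with respect to a ball centered at $c$.

Let $\Phi$ be the identity outside $\Omega$. In $\Omega$, let it be the radial projection from $c$ onto $\partial\Omega$, except on a small ball around $c$ disjoint from $E$, where we extend it linearly along rays. Then $\Phi$ is admissible and $\Phi(E)\subset X\cup(V\cap B)$, as required.

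\step{Step 2. Areas.}
We have $H(x)=\sum|x_i|$ in the even orthants and $H(x)=\sum|x_i|-2\min|x_i|$ in the odd ones. The minimum of $k$ independent exponential variables of rate $1$ is exponential of rate $k$. Therefore
\[
\int_{\R^9}e^{-H}=2^8\Big(1+\frac97\Big)=\frac{2^{12}}7.
\]
On $\Pi$ write $x=(-s,-s,y)$ with $y\in\R^7$, and let $\mu=\min|y_j|$. The integral in $s$ contributes $\frac12$ when $y$ is in an even orthant, and $\int_0^\infty e^{-2(s-\mu)^+}ds=\mu+\frac12$ when it is in an odd one. Hence
\[
\int_\Pi e^{-H}\,d\Ha^8=\sqrt2\cdot2^6\Big(\frac12+\frac17+\frac12\Big)=\frac{2^9\sqrt2}7.
\]
By homogeneity, the two integrals equal $9!\,|B|$ and $8!\,\Ha^8(\Pi\cap B)$. The facets of $B$ are at distance $\frac13$ from the origin, so $\Ha^8(\partial B)=27|B|$. It follows that
\[
\Ha^8(\Pi\cap B)=\frac{\sqrt2}{24}\,\Ha^8(\partial B).
\]
Finally, the distributional Laplacian of $H$ is $\sqrt8$ times the area measure of $E$, and the normal derivative of $H$ on $\partial B$ is $3$. So $\Ha^8(E\cap B)=\frac3{\sqrt8}\Ha^8(\partial B)$.

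If $E$ were minimizing, Proposition \ref{p:approx} would give $\frac3{\sqrt8}\leq1+\frac{\sqrt2}{24}$. This is equivalent to $17\sqrt2\leq24$, that is, to $578\leq576$.
\end{proof}

\begin{proof}[Proof of the first statement of Theorem \ref{t:main}]
By Propositions \ref{p:structure} and \ref{p:demicube}, either $E$ belongs to List \ref{lista} or $E=E(K_m)$ with $m\geq9$. In the second case, the tangent cone to $E$ at $e_{10}+\dots+e_m\in\Gamma$ (the origin, if $m=9$) is the product of the cone of Proposition \ref{p:nine} with $\R^{n-8}$. This contradicts Lemma \ref{l:reduction}.
\end{proof}

\section{Minimality and an open problem}\label{s:minimality}

\subsection{The cones (a) to (e)}
The next proposition completes the proof of Theorem \ref{t:main}. With $n=2$ and Taylor's theorem, it also gives the ``if'' part of Theorem \ref{t:R3}. The arguments are standard.

\begin{proposition}
The cones in List \ref{lista}{\rm(a)--(e)} are minimizing with respect to $\Gamma$.
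\end{proposition}

\begin{proof}
The \emph{chambers} of $E(K)$ are the components of its complement. If a continuous map of $E(K)$ into $\R^{n+1}$ is the identity outside a ball, then by degree theory its image separates the far parts of distinct chambers from one another.

For a hyperplane and for (c) and (d), $K$ is a regular simplex, which we rescale to have unit edges. Its vertices, regarded as constant vector fields, form a paired calibration \cite{LM}. So $E(K)$ has least area among the separating sets.

In case (a), and in case (b) with an angle less than $\pi$, let $r_0$ be the sum of the conormals of $E$ along $\Gamma$. Then $0<|r_0|\leq1$. Let $\Pi$ be the half-hyperplane bounded by $\Gamma$ in the direction $-r_0$. We have $E\cup\Pi=E(K)$, where $K$ is a unit segment in case (a), and in case (b) an isosceles triangle with unit legs and a base of length $|r_0|$ orthogonal to $\Pi$. Given an admissible $\Phi$, apply $\Phi$ on $E$ and the identity on $\Pi$. This shows that $\Phi(E)\cup\Pi$ is a separating set.

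The differences of the vertices of $K$ have length at most $1$, and their components normal to $\Pi$ are at most $|r_0|$. In a large ball $B$ the paired calibration therefore gives
\[
\Ha^n(E\cap B)+|r_0|\,\Ha^n(\Pi\cap B)\leq\Ha^n(\Phi(E)\cap B)+|r_0|\,\Ha^n(\Pi\cap B),
\]
which is the required inequality.

For (e), Brakke \cite{Brakke} proved that the cone over the $2$-skeleton of a $4$-cube has least area among the hypersurfaces which separate its eight facets. Every slice of $\Phi(E)$ parallel to $\R^4$ has this separation property in a large cube. We conclude by the coarea inequality.
\end{proof}

\subsection{The remaining cones}
The following question is all that separates Theorem \ref{t:main} from a characterization in every dimension.

\begin{problem}
Which of the cones in List \ref{lista}(f) are minimizing with respect to $\Gamma$?
\end{problem}

The first case to settle is $E(K_5)\subset\R^5$. Every cone in (f) with $m\geq6$ has a cylinder over $E(K_5)$ as its tangent cone at $e_6+\dots+e_m$. By Lemma \ref{l:reduction}, a negative answer for $E(K_5)$ would therefore remove all of them from the list.

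\begin{thebibliography}{99}

\bibitem{Blind} R. Blind, \emph{Konvexe Polytope mit kongruenten regul\"aren $(n-1)$-Seiten im $\R^n$ $(n\geq4)$}, Comment. Math. Helv. 54 (1979), 304--308.

\bibitem{Brakke} K. A. Brakke, \emph{Minimal cones on hypercubes}, J. Geom. Anal. 1 (1991), 329--338.

\bibitem{David} G. David, \emph{A local description of $2$-dimensional almost minimal sets bounded by a curve}, arXiv:1901.10171.

\bibitem{DG1} C. De Lellis and F. Glaudo, \emph{Boundary Plateau laws I}, arXiv:2610.37559.

\bibitem{DG2} C. De Lellis and F. Glaudo, \emph{Boundary Plateau laws II}, arXiv:2610.37560.

\bibitem{GP} M. A. M. Guaraco and D. Parise, \emph{White's cone over the M\"obius band is area-minimising}, arXiv:2609.24909.

\bibitem{Heppes} A. Heppes, \emph{Isogonale sph\"arische Netze}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 7 (1964), 41--48.

\bibitem{LM} G. Lawlor and F. Morgan, \emph{Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms}, Pacific J. Math. 166 (1994), 55--83.

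\bibitem{Schneider} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Taylor} J. E. Taylor, \emph{The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces}, Ann. of Math. 103 (1976), 489--539.

\bibitem{Valfells} \'A. Valfells, \emph{Minimal piecewise linear cones in $\R^4$}, arXiv:2208.13718.

\bibitem{Ziegler} G. M. Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
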